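\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\va}{v_\alpha}
\newcommand{\ua}{u_\alpha}
\newcommand{\wa}{w_\alpha}
\newcommand{\ga}{g_\alpha}
\newcommand{\ha}{h_\alpha}
\newcommand{\Fa}{F_\alpha}
\newcommand{\Aa}{A_\alpha}
\newcommand{\Xa}{X_\alpha}
\newcommand{\xa}{x_\alpha}
\newcommand{\ma}{\mu_\alpha}
\newcommand{\da}{d_\alpha}
\newcommand{\vo}{v_\infty}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[A short proof of compactness at low energy]{A short proof of compactness for low-energy sign-changing solutions of critical elliptic equations}
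\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^n$ be a smooth bounded domain and $h\in C^1(\overline\Om)$. Cheikh Ali and Premoselli proved that solutions of
$$-\Delta v+hv=|v|^{2^*-2}v \ \text{ in }\Om,\qquad v=0\ \text{ on }\partial\Om$$
are compact in $C^2(\overline\Om)$ up to the first energy level of sign-changing blow-up, if $3\le n\le 5$ and they change sign, or if $n\ge7$ and $h$ has no zero. We give a short proof of this theorem. We cut the nonlinearity at a fixed height and apply one Pohozaev identity to the Green potential of the upper part. When $n\ge7$, H\"older's inequality then concludes, at any energy level. When $3\le n\le5$, an upper bound by one bubble is enough, and interior and boundary concentration are excluded by the same inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

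Let $\Om$ be a bounded connected open subset of $\R^n$, $n\ge3$, with smooth boundary. Given $h\in C^1(\overline\Om)$, and with $2^*=\frac{2n}{n-2}$, we consider the solutions $v\in H^1_0(\Om)$ of
\begin{equation}\label{BN}
\left\{\begin{aligned}
-\Delta v+hv&=|v|^{2^*-2}v&&\text{in }\Om,\\
v&=0&&\text{on }\partial\Om.
\end{aligned}\right.
\end{equation}
We write $\|\cdot\|_q$ for the $L^q$ norm and $K_n$ for the best constant in Sobolev's inequality $\|v\|_{2^*}\le K_n\|\nabla v\|_2$ in $\R^n$. We set
\begin{equation}\label{Ih}
I_h(\Om)=\inf_{v\in H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om(|\nabla v|^2+hv^2)\,dx}{\|v\|_{2^*}^2}.
\end{equation}
This number is positive when $-\Delta+h$ is coercive. If moreover $I_h(\Om)<K_n^{-2}$, then \eqref{BN} has a positive ground state, by the work of Br\'ezis--Nirenberg \cite{BN}; see Druet \cite{Druet} for the meaning of this condition when $n=3$. Sign-changing solutions of least energy were first obtained by Cerami--Solimini--Struwe \cite{CSS}.

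\medskip

Our subject is the compactness of sequences $(\va)_\alpha$ in $H^1_0(\Om)$ solving
\begin{equation}\label{BNa}
\left\{\begin{aligned}
-\Delta \va+\ha\va&=|\va|^{2^*-2}\va&&\text{in }\Om,\\
\va&=0&&\text{on }\partial\Om,
\end{aligned}\right.
\end{equation}
where $\ha\to h$ in $C^1(\overline\Om)$. We give a new proof of the main result of Cheikh Ali--Premoselli \cite[Theorem 1.1]{CAP}:

\begin{theo}\label{main}
Let $\ha\to h$ in $C^1(\overline\Om)$, where $-\Delta+h$ is coercive and $I_h(\Om)<K_n^{-2}$. Let $(\va)_\alpha$ be non-zero solutions of \eqref{BNa} with
\begin{equation}\label{energy}
\limsup_{\alpha\to+\infty}\int_\Om|\va|^{2^*}dx\le K_n^{-n}+I_h(\Om)^{\frac n2}.
\end{equation}
Suppose that
\begin{itemize}
\item either $n\in\{3,4,5\}$ and every $\va$ changes sign,
\item or $n\ge7$ and $h$ has no zero in $\overline\Om$.
\end{itemize}
Then a subsequence of $(\va)_\alpha$ converges in $C^2(\overline\Om)$ to a non-zero solution of \eqref{BN}.
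\end{theo}

In large dimensions our argument uses neither coercivity, nor the condition on $I_h(\Om)$, nor the value of the bound in \eqref{energy}. It therefore also gives:

\begin{theo}\label{large}
Let $n\ge7$ and let $\ha\to h$ in $C^1(\overline\Om)$, where $h$ has no zero in $\overline\Om$. Every sequence of solutions of \eqref{BNa} that is bounded in $H^1_0(\Om)$ is precompact in $C^2(\overline\Om)$.
\end{theo}

Theorem \ref{large} is due to Devillanova--Solimini \cite{DS} when $h$ is a negative constant. The general case was left open in \cite{CAP} and was recently settled by Carletti--Premoselli \cite{CarP}, as part of a result on polyharmonic equations. A counterpart on closed locally conformally flat manifolds is in Premoselli--V\'etois \cite{PV}. What we contribute to both theorems is the proof.

\subsection{Strategy of proof and outline of the paper}

The proof in \cite{CAP} starts from Struwe's decomposition \cite{Struwe} and turns it into a sharp pointwise expansion of $\va$ up to the boundary, in the spirit of \cite{DHR}. Dilation and translation Pohozaev identities are then applied at several scales, with separate arguments for interior blow-up and for the different regimes of boundary blow-up. The proof in \cite{CarP} rests on pointwise estimates for bubble-trees, obtained by inverting the linearised equation. For constant $h$, He--Liu--Wei--Wu \cite{HLWW} study one-bubble blow-up by a reduction method.

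\medskip

We use no asymptotic expansion of $\va$ in strong norms. Let $p=2^*-1$. Near a blow-up point we keep only the part $\ua$ of $\va$ where $|\va|$ exceeds a fixed constant, and we write
$$\va=\wa+\ga,\qquad -\Delta\wa=|\ua|^{p-1}\ua-\ha\ua,\qquad \wa|_{\partial\Om}=0.$$
The Laplacian of $\ga$ is bounded near that point, so $\ga$ converges there in $C^1$. We apply Pohozaev's identity to $\wa$ in the whole of $\Om$. When $n\ge7$ it gives $\int\ua^2=O(\int|\ua|^p)$, whereas $\int|\ua|=o(\int|\ua|^p)$ because the support of $\ua$ shrinks to a point. Since $1<p<2$, this contradicts H\"older's inequality. When $n\le5$, the bound \eqref{energy} forces the bubble and the weak limit to have \emph{opposite} signs. The two leading terms of the identity then cannot cancel, so one-sided estimates suffice, wherever the bubble is located.

Several ingredients are borrowed. The idea of moving the centre of dilation out of $\Om$ to give the boundary term a sign comes from \cite{DS}, where solutions are also estimated through a regular and a concentrating part. The energy count for $(\va)_\pm$ is that of \cite[Lemma 3.1]{CSS}, also used in \cite{CAP}. Bounding a solution by a bubble through the Kelvin transform goes back to Han \cite{Han}. Lemma \ref{lem:eps} is a form of the small-energy regularity of Br\'ezis--Kato \cite{BK}. The two leading terms in \eqref{final} below are the familiar interactions of a bubble with the boundary \cite{Han,Rey} and with the weak limit \cite{CAP,PV}.

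\medskip

Section \ref{sec:split} sets up the splitting. Section \ref{sec:poho} contains the Pohozaev identity and the proofs of Theorems \ref{main} and \ref{large}. Appendix \ref{app} proves a linear estimate for the boundary term.

\section{A splitting for blowing-up sequences}\label{sec:split}

Functions on $\Om$ are extended by zero to $\R^n$. We let $p=2^*-1=\frac{n+2}{n-2}$, $f_\pm=\max(\pm f,0)$, $d(x)=\operatorname{dist}(x,\partial\Om)$ and
$$\N f(x)=\int_{\R^n}|x-y|^{2-n}f(y)\,dy.$$
The outer unit normal to $\partial\Om$ is $\nu$. The letters $c,C$ denote positive constants independent of $\alpha$, and all estimates are meant for $\alpha$ large.

We use standard elliptic theory \cite{BK,GT} freely. In particular, solutions of \eqref{BN} belong to $C^2(\overline\Om)$, and a sequence of solutions of \eqref{BNa} that is bounded in $L^\infty(\Om)$ is precompact in $C^2(\overline\Om)$. The Green's function $G$ and the Poisson kernel $P$ of $-\Delta$ in $\Om$ satisfy (see \cite{Krantz,Zhao})
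\begin{equation}\label{kernels}
0\le G(x,y)\le \frac{C}{|x-y|^{n-2}},\qquad
\frac{c\,d(y)}{|y-z|^n}\le P(y,z)\le\frac{C\,d(y)}{|y-z|^{n}}\le\frac{C}{|y-z|^{n-1}}
\end{equation}
for $x,y\in\Om$ and $z\in\partial\Om$.

\medskip

Let $\ha\to h$ in $C^1(\overline\Om)$ and let $(\va)_\alpha$ be solutions of \eqref{BNa}, bounded in $H^1_0(\Om)$. After extraction, $\va$ converges weakly in $H^1_0(\Om)$ and almost everywhere to a solution $\vo$ of \eqref{BN}, and $|\va|^{2^*}dx$ converges weakly to a finite measure $\omega$ on $\overline\Om$. We denote by $\Sigma$ the set of atoms of $\omega$. We fix a constant $M$ with
$$M>2\|\vo\|_\infty\quad\text{and}\quad M^{p-1}\ge2\sup_\alpha\|\ha\|_\infty.$$
Given $x_0\in\Sigma$ and $\rho>0$, we define
\begin{equation}\label{defs}
\begin{gathered}
\Aa=\{x\in B(x_0,\rho):|\va(x)|>M\},\qquad \ua=\va\one_{\Aa},\qquad m_\alpha=\int_\Om|\ua|^p\,dx,\\
\Fa=|\ua|^{p-1}\ua-\ha\ua,\qquad \wa=\int_\Om G(\cdot,y)\Fa(y)\,dy,\qquad \ga=\va-\wa.
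\end{gathered}
\end{equation}
The choice of $M$ gives
\begin{equation}\label{Fu}
\tfrac12(\ua)_\pm^p\le(\Fa)_\pm\le2(\ua)_\pm^p.
\end{equation}
Each $\Fa$ is bounded, so $\wa\in W^{2,q}(\Om)$ for all $q<+\infty$, and
\begin{equation}\label{flux}
-\partial_\nu\wa(z)=\int_\Om P(y,z)\Fa(y)\,dy\quad\text{for }z\in\partial\Om.
\end{equation}
The main result of this section holds at any energy level:

\begin{theo}\label{split}
The set $\Sigma$ is finite and $\va\to\vo$ locally uniformly in $\overline\Om\setminus\Sigma$. If $x_0\in\Sigma$ and $\overline{B(x_0,\rho)}\cap\Sigma=\{x_0\}$, then:
\begin{enumerate}
\item[(a)] $\Aa\subset B(x_0,r_\alpha)$ for some $r_\alpha\to0$, and $0<m_\alpha\to0$;
\item[(b)] $\ga\to\vo$ in $C^1\big(\overline\Om\cap B(x_0,\rho/2)\big)$;
\item[(c)] $(\ua)_\pm\le C\N\big((\ua)_\pm^p\big)$ in $\R^n$;
\item[(d)] $M|\Aa|\le\int_\Om|\ua|\,dx=o(m_\alpha)$.
\end{enumerate}
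\end{theo}

All our $L^\infty$ bounds come from the following lemma.

\begin{lemme}\label{lem:eps}
Let $u\ge0$ be a bounded function in $L^{2^*}(\R^n)$.
\begin{enumerate}
\item[(i)] We have $\N(u^p)\le C(n)\|u\|_{2^*}^{p-1}\|u\|_\infty$.
\item[(ii)] Suppose that $\|u\|_{2^*}\le\Lambda$ and $u\le\Lambda(1+\N(u^p))$. There is $\ve=\ve(n,\Lambda)>0$ such that, if $\int_{B(a,r)}u^{2^*}dx\le\ve$, then $u\le C(n,\Lambda,r)$ in $B(a,r/2)$.
\end{enumerate}
\end{lemme}

\begin{proof}
For $t>0$, H\"older's inequality gives
\begin{equation}\label{far}
\int_{|y-x|\ge t}|x-y|^{2-n}u(y)^p\,dy\le C(n)\,t^{-\frac{n-2}2}\|u\|_{2^*}^p.
\end{equation}
The integral over $B(x,t)$ is at most $C(n)t^2\|u\|_\infty^p$. The choice $t^{\frac{n-2}2}=\|u\|_{2^*}/\|u\|_\infty$ proves (i).

For (ii), let $\delta(x)=r-|x-a|$ and $L=\sup_{B(a,r)}\delta^{\frac{n-2}2}u<+\infty$. Fix $x\in B(a,r)$ and let $t=\delta(x)/2$. In $B(x,t)$ we have $\delta\ge t$, hence $u\le Lt^{-\frac{n-2}2}$. We apply (i) to $u\one_{B(x,t)}$, and \eqref{far} outside $B(x,t)$, to get
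$$\delta(x)^{\frac{n-2}2}u(x)\le C_1(n,\Lambda)\,\ve^{\frac2n}L+C_2(n,\Lambda,r).$$
If $C_1\ve^{2/n}\le\frac12$, taking the supremum over $x$ yields $L\le2C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Green's formula and \eqref{kernels} give
$$|\va|\le C\N\big(|\va|^p+|\va|\big)\le C\big(1+\N(|\va|^p)\big),$$
so Lemma \ref{lem:eps}(ii) applies to $|\va|$ with $\ve$ independent of $\alpha$. If $\omega(\{a\})<\ve$, then $\omega(\overline{B(a,r)})<\ve$ for some $r>0$, and $(\va)_\alpha$ is uniformly bounded near $a$. In this case $a\notin\Sigma$, and $\va\to\vo$ uniformly near $a$ by elliptic estimates. Thus every atom has mass at least $\ve$, and the first assertion follows.

(a) Since $M>\|\vo\|_\infty$, the uniform convergence away from $\Sigma$ shows that $\Aa$ shrinks to $x_0$. Hence $m_\alpha\le\|\va\|_{2^*}^p|\Aa|^{1/2^*}\to0$. Since $x_0$ is an atom of $\omega$, the open set $\Aa$ is non-empty for $\alpha$ large, so $m_\alpha>0$.

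(b) We have $\|\wa\|_1\le Cm_\alpha\to0$, so $\ga\to\vo$ in $L^1(\Om)$. Moreover $\ga=0$ on $\partial\Om$, and in $\Om\cap B(x_0,\rho)$ the function
$$-\Delta\ga=\big(|\va|^{p-1}\va-\ha\va\big)\one_{\{|\va|\le M\}}$$
is uniformly bounded. Local $W^{2,q}$ estimates up to the boundary, with $q>n$, give (b).

(c) By (a) and (b), $|\ga|\le M/2\le|\ua|/2$ in $\Aa$. At a point where $\ua>0$ we therefore have $\ua\le2\wa\le C\N((\ua)_+^p)$, by \eqref{kernels} and \eqref{Fu}. The same argument applies to $-\ua$.

(d) By (c), $|\ua|\le C\N(|\ua|^p)$. Integrating over $\Aa\subset B(x_0,r_\alpha)$ gives $\int_\Om|\ua|\,dx\le Cr_\alpha^2m_\alpha$.
\end{proof}

In small dimensions we need one more estimate. For $\xa\in\R^n$ and $\ma>0$, let
$$B_0(x)=\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{-\frac{n-2}2},\qquad B_\alpha(x)=\ma^{-\frac{n-2}2}B_0\Big(\frac{x-\xa}{\ma}\Big).$$
We use the compactness of minimising sequences for Sobolev's inequality \cite[Theorem I.1]{Lions}, together with the classification of the minimisers \cite{Aubin,Talenti}. It says that if $f_\alpha\ge0$ belongs to $H^1(\R^n)$, and if $\|\nabla f_\alpha\|_2^2$ and $\|f_\alpha\|_{2^*}^{2^*}$ both tend to $K_n^{-n}$, then along a subsequence there are $\xa$ and $\ma$ with
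\begin{equation}\label{lions}
\ma^{\frac{n-2}2}f_\alpha(\xa+\ma\,\cdot)\to B_0\quad\text{in }L^{2^*}(\R^n).
\end{equation}

\begin{prop}\label{bubble}
Suppose that $-\Delta+h$ is coercive, that $I_h(\Om)<K_n^{-2}$, that \eqref{energy} holds and that every $\va$ changes sign. Let $x_0\in\Sigma$ and $\rho$ be as in Theorem \ref{split}. After extraction, and possibly replacing $\va$ by $-\va$, we have $\vo\le-c\,d$ in $\Om$, and there are $\xa\in\Om$ and $\ma>0$ such that $\ma=o(d(\xa))$ and
\begin{equation}\label{onebubble}
0\le\ua\le CB_\alpha,\qquad\int_{B(\xa,\ma)}\ua^p\,dx\ge c\,\ma^{\frac{n-2}2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the signs.} After extraction, $\|(\va)_\pm\|_{2^*}^{2^*}\to E_\pm$. Testing \eqref{BNa} with $(\va)_\pm\not\equiv0$ gives
\begin{equation}\label{nehari}
\int_\Om\big(|\nabla(\va)_\pm|^2+\ha(\va)_\pm^2\big)dx=\int_\Om(\va)_\pm^{2^*}dx.
\end{equation}
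Since $I_{\ha}(\Om)\to I_h(\Om)>0$, this implies $E_\pm\ge I_h(\Om)^{n/2}$. Let $\varphi_\alpha^\pm=(\va)_\pm-(\vo)_\pm$. Subtract from \eqref{nehari} the same identity for $\vo$. By weak convergence and the Br\'ezis--Lieb lemma \cite{BL}, both $\|\nabla\varphi^\pm_\alpha\|_2^2$ and $\|\varphi^\pm_\alpha\|_{2^*}^{2^*}$ tend to
$$\ell_\pm=E_\pm-\|(\vo)_\pm\|_{2^*}^{2^*}.$$
By Sobolev's inequality, each $\ell_\pm$ is either zero or at least $K_n^{-n}$. They are not both zero, since $\omega$ has an atom. Changing the sign of $\va$ if needed, we assume $\ell_+\ge K_n^{-n}$. Then \eqref{energy} gives
$$K_n^{-n}+I_h(\Om)^{\frac n2}\ \ge\ \ell_++\|(\vo)_+\|_{2^*}^{2^*}+E_-\ \ge\ K_n^{-n}+I_h(\Om)^{\frac n2}.$$
Hence $(\vo)_+=0$, $E_+=\ell_+=K_n^{-n}$ and $E_-=I_h(\Om)^{n/2}<K_n^{-n}$. The last inequality forces $\ell_-=0$, so $(\va)_-\to-\vo\not\equiv0$ in $L^{2^*}(\Om)$. The strong maximum principle and Hopf's lemma give $\vo\le-c\,d$.

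Since $|\Aa|\to0$, we also have $\|(\ua)_-\|_{2^*}\to0$. Theorem \ref{split}(c) and Lemma \ref{lem:eps}(i) then give $\|(\ua)_-\|_\infty\le o(1)\|(\ua)_-\|_\infty$. Thus $\ua\ge0$.

\smallskip

\emph{Step 2: the parameters.} By Step 1, \eqref{lions} holds for $f_\alpha=(\va)_+$. As $B_0>0$ and $f_\alpha=0$ outside $\Om$, we get $|B(\xa,R\ma)\setminus\Om|=o(\ma^n)$ for every $R>0$. But $|B(z,t)\setminus\Om|\ge ct^n$ for all $z\notin\Om$ and $t>0$. Therefore $\xa\in\Om$ and $\ma=o(d(\xa))$. In particular $\ma\to0$, so $\omega$ has only one atom, the limit of $\xa$, and $\Sigma=\{x_0\}$.

It follows from Theorem \ref{split} that $0\le(\va)_+-\ua\le M$ in all of $\Om$. This function tends to zero almost everywhere, hence in $L^{2^*}(\Om)$. Consequently
$$U_\alpha:=\ma^{\frac{n-2}2}\ua(\xa+\ma\,\cdot)\to B_0\quad\text{in }L^{2^*}(\R^n),$$
which gives the lower bound in \eqref{onebubble}.

\smallskip

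\emph{Step 3: the upper bound.} By Theorem \ref{split}(c) and scaling, $U_\alpha\le C\N(U_\alpha^p)$. Since $(U_\alpha)_\alpha$ converges in $L^{2^*}(\R^n)$, the smallness condition of Lemma \ref{lem:eps}(ii) holds on all balls of some fixed radius. Hence $U_\alpha\le C$ in $\R^n$.

The Kelvin transform $U^*(x)=|x|^{2-n}U(x/|x|^2)$ is an isometry of $L^{2^*}(\R^n)$, and a change of variables shows that $\N((U^*)^p)=(\N(U^p))^*$. Each $U_\alpha^*$ is bounded, because $U_\alpha$ is bounded and compactly supported. The same argument therefore gives $U_\alpha^*\le C$. Altogether $U_\alpha\le C\min(1,|x|^{2-n})\le CB_0$.
\end{proof}

\section{Necessary conditions for blow-up and proof of Theorem \ref{main}}\label{sec:poho}

We keep the setting of Section \ref{sec:split}, suppose that $\Sigma\ne\emptyset$, and fix $x_0$ and $\rho$ as in Theorem \ref{split}. The following identity serves in all dimensions.

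\begin{lemme}\label{lem:poho}
Let $(y_\alpha)_\alpha$ be a bounded sequence in $\R^n$ and let $\Xa(x)=x-y_\alpha$. Then
\begin{equation}\label{poho}
\begin{aligned}
\frac12\int_{\partial\Om}\langle\Xa,\nu\rangle(\partial_\nu\wa)^2d\sigma&+\int_\Om\Big(\ha+\frac12\langle\Xa,\nabla\ha\rangle\Big)\ua^2\,dx\\
&=\int_\Om\Fa\Big(\langle\Xa,\nabla\ga\rangle+\frac{n-2}2\ga\Big)dx+O(|\Aa|).
\end{aligned}
\end{equation}
\end{lemme}

\begin{proof}
Write $Df=\langle\Xa,\nabla f\rangle+\frac{n-2}2f$. The Rellich--Pohozaev identity for $\wa\in W^{2,q}(\Om)\cap H^1_0(\Om)$, $q>n$, reads
$$\frac12\int_{\partial\Om}\langle\Xa,\nu\rangle(\partial_\nu\wa)^2d\sigma=\int_\Om\Delta\wa\,D\wa\,dx=\int_\Om\Fa\,D\ga\,dx-\int_\Om\Fa\,D\va\,dx.$$
It remains to compute the last integral. By Theorem \ref{split}(a), $|\va|=M$ on $\partial\Aa$. The function
$$\Phi_\alpha=\Big(\frac{|\va|^{2^*}-M^{2^*}}{2^*}-\ha\frac{\va^2-M^2}2\Big)\one_{\Aa}$$
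is thus Lipschitz with compact support in $\Om$, and almost everywhere
$$\nabla\Phi_\alpha=\Fa\nabla\va-\tfrac12(\va^2-M^2)\one_{\Aa}\nabla\ha.$$
From $\int_\Om\operatorname{div}(\Phi_\alpha\Xa)\,dx=0$ we obtain
$$\int_\Om\Fa\langle\Xa,\nabla\va\rangle\,dx=\int_\Om\Big(-\frac{n-2}2|\ua|^{2^*}+\frac n2\ha\ua^2+\frac12\langle\Xa,\nabla\ha\rangle\ua^2\Big)dx+O(|\Aa|).$$
Adding $\frac{n-2}2\int_\Om\Fa\va\,dx=\frac{n-2}2\int_\Om(|\ua|^{2^*}-\ha\ua^2)\,dx$ cancels the critical terms and proves \eqref{poho}.
\end{proof}

\subsection{Large dimensions: $n\ge7$}

\begin{prop}\label{prop:large}
If $n\ge7$, then $h(x_0)=0$.
\end{prop}

\begin{proof}
Suppose that $h(x_0)\ne0$ and let $s=\pm1$ be its sign. We apply Lemma \ref{lem:poho} with a fixed centre $y_\alpha=y$, and write $X=x-y$. If $x_0\in\Om$ we take $y=x_0$. If $x_0\in\partial\Om$ we take $y=x_0-st\nu(x_0)$, where $t>0$ satisfies $t|\nabla h(x_0)|\le|h(x_0)|$. In both cases there is $\delta>0$ such that
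$$s\langle X,\nu\rangle\ge0\ \text{ on }\partial\Om\cap B(x_0,\delta),\qquad s\Big(\ha+\frac12\langle X,\nabla\ha\rangle\Big)\ge\frac{|h(x_0)|}4\ \text{ in }\Aa.$$
On $\partial\Om\setminus B(x_0,\delta)$ we have $|\partial_\nu\wa|\le Cm_\alpha$, by \eqref{kernels}, \eqref{Fu}, \eqref{flux} and Theorem \ref{split}(a). The right-hand side of \eqref{poho} is $O(m_\alpha)$ by Theorem \ref{split}(b) and (d). Multiplying \eqref{poho} by $s$ therefore gives
$$\int_\Om\ua^2\,dx\le C(m_\alpha^2+m_\alpha)\le Cm_\alpha.$$
Since $n\ge7$ we have $1<p<2$. H\"older's inequality and Theorem \ref{split}(d) yield
$$m_\alpha=\int_\Om|\ua|^p\,dx\le\Big(\int_\Om|\ua|\,dx\Big)^{2-p}\Big(\int_\Om\ua^2\,dx\Big)^{p-1}=o(m_\alpha),$$
which is impossible because $m_\alpha>0$.
\end{proof}

\subsection{Small dimensions: $3\le n\le5$}

\begin{prop}\label{prop:small}
Under the assumptions of Proposition \ref{bubble}, we have $n\ge6$.
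\end{prop}

\begin{proof}
Let $\xa,\ma$ be given by Proposition \ref{bubble} and let $\da=d(\xa)$. By \eqref{Fu} and \eqref{onebubble},
\begin{equation}\label{Fbubble}
0\le\Fa\le CB_\alpha^p,\qquad\int_{B(\xa,\ma)}\Fa\,dx\ge c\,\ma^{\frac{n-2}2},\qquad\da\ge2\ma.
\end{equation}
We apply Lemma \ref{lem:poho} with $y_\alpha=\xa$ and estimate each term.

The function $\ga-\vo$ vanishes on $\partial\Om$ and tends to zero in $C^1$ near $x_0$, so it is $o(d)$ uniformly in $\Aa$. Hence $\ga\le-c\,d$ in $\Aa$. Also $|\nabla\ga|\le C$ in $\Aa$, and $d\ge\da/2$ in $B(\xa,\ma)$. With \eqref{Fbubble} this gives
$$\begin{aligned}
\int_\Om\Fa\Big(\langle\Xa,\nabla\ga\rangle+\frac{n-2}2\ga\Big)dx&\le C\int_{\R^n}|x-\xa|B_\alpha^p\,dx-c\,\da\int_{B(\xa,\ma)}\Fa\,dx\\
&\le C\ma^{\frac n2}-c\,\ma^{\frac{n-2}2}\da.
\end{aligned}$$
By Lemma \ref{lem:bord} below, the boundary term in \eqref{poho} is at least $\ma^{n-2}(c\,\da^{2-n}-C)$. The two remaining terms are $O(\int_\Om B_\alpha^2\,dx)$, since $M^2|\Aa|\le\int_\Om\ua^2\,dx$ and $0\le\ua\le CB_\alpha$. Thus \eqref{poho} implies
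\begin{equation}\label{final}
\ma^{\frac{n-2}2}\da+\Big(\frac{\ma}{\da}\Big)^{n-2}\le C\Big(\ma^{n-2}+\ma^{\frac n2}+\int_\Om B_\alpha^2\,dx\Big).
\end{equation}
The left-hand side is at least $\ma^{\frac{n(n-2)}{2(n-1)}}$: use its first term if $\da\ge\ma^{\frac{n-2}{2(n-1)}}$, and its second term otherwise. For $n=3,4,5$, inequality \eqref{final} then gives, respectively,
$$\ma^{3/4}\le C\ma,\qquad\ma^{4/3}\le C\ma^2|\ln\ma|,\qquad\ma^{15/8}\le C\ma^2.$$
Each of these contradicts $\ma\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{main} and \ref{large}]
Testing \eqref{BNa} with $\va$ shows that \eqref{energy} bounds $(\va)_\alpha$ in $H^1_0(\Om)$. In both theorems we may thus extract a subsequence as in Section \ref{sec:split}. We have $\Sigma=\emptyset$, by Proposition \ref{prop:large} if $n\ge7$ and by Proposition \ref{prop:small} if $n\le5$. By Theorem \ref{split}, $\va\to\vo$ uniformly in $\overline\Om$, and hence in $C^2(\overline\Om)$. This proves Theorem \ref{large}. In Theorem \ref{main} we have in addition $\va\not\equiv0$, so \eqref{Ih} and \eqref{BNa} give
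$$\int_\Om|\va|^{2^*}dx\ge I_{\ha}(\Om)^{\frac n2}\to I_h(\Om)^{\frac n2}>0.$$
Therefore $\vo\not\equiv0$.
\end{proof}

\begin{rem}
Both arguments stop at $n=6$. There $p=2$, so H\"older's inequality gives nothing, and $\frac{n(n-2)}{2(n-1)}>2$, so \eqref{final} is no longer contradictory. Sign-changing blow-up does occur in that dimension, see Pistoia--Vaira \cite{PiVa}.
\end{rem}

\appendix

\section{A technical result: the boundary term}\label{app}

The following estimate is purely linear and holds for all $n\ge3$.

\begin{lemme}\label{lem:bord}
Let $\xa\in\Om$ and $\da=d(\xa)$, let $\Fa$ satisfy \eqref{Fbubble}, and let $\wa=\int_\Om G(\cdot,y)\Fa(y)\,dy$. Then
$$\int_{\partial\Om}\langle z-\xa,\nu\rangle(\partial_\nu\wa)^2\,d\sigma(z)\ge\ma^{n-2}\big(c\,\da^{2-n}-C\big).$$
\end{lemme}

\begin{proof}
For $z\in\partial\Om$ let $r=|z-\xa|\ge\da$. We first claim that
\begin{equation}\label{twosided}
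c\,\ma^{\frac{n-2}2}\da\,r^{-n}\le-\partial_\nu\wa(z)\le C\ma^{\frac{n-2}2}r^{1-n}.
\end{equation}
We use \eqref{flux}, \eqref{kernels} and \eqref{Fbubble}. For the lower bound we integrate only over $y\in B(\xa,\ma)$, where $d(y)\ge\da/2$ and $|y-z|\le2r$. For the upper bound, the region $|y-z|\ge r/2$ contributes at most $Cr^{1-n}\int_{\R^n}B_\alpha^p\,dy=C\ma^{\frac{n-2}2}r^{1-n}$. In the region $|y-z|<r/2$ we have $B_\alpha^p\le C\ma^{\frac{n+2}2}r^{-n-2}$, so this region contributes at most $C\ma^{\frac{n+2}2}r^{-n-1}$. As $\ma\le r$, \eqref{twosided} follows.

Next, the uniform exterior ball condition gives $\langle z-y,\nu(z)\rangle\ge-C|z-y|^2$ for all $y\in\overline\Om$. We take $y=\xa+\da\nu(z)$, for which $|z-y|\le2r$. Since $r$ is bounded, we obtain
\begin{equation}\label{geom}
\langle z-\xa,\nu(z)\rangle\ge\da-Cr^2\ge\da-Cr^{\frac32}.
\end{equation}

Finally, $\partial\Om$ is a compact smooth hypersurface at distance $\da$ from $\xa$. So for each $k>n-1$ the integral $\int_{\partial\Om}r^{-k}d\sigma$ is bounded above and below by constant multiples of $\da^{n-1-k}$. We use this for $k=2n$ and $k=2n-\frac72$. By \eqref{twosided} and \eqref{geom}, the integral in the statement is at least
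$$\ma^{n-2}\Big(c\,\da^3\int_{\partial\Om}r^{-2n}d\sigma-C\int_{\partial\Om}r^{\frac72-2n}d\sigma\Big)\ge\ma^{n-2}\Big(c\,\da^{2-n}-C\da^{\frac52-n}\Big).$$
In the last bracket, the negative term is at most half of the positive one when $\da$ is small, and it is bounded otherwise. This proves the lemma.
\end{proof}

\end{document}
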